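\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{lem}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\operatorname{#1}}

\title{Contact circle actions and symplectic mapping classes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drobnjak and Uljarevi\'c proved that a free contact circle action on the boundary of a Liouville domain gives a non-trivial symplectic mapping class, unless the Betti numbers of the domain relative to the positive region of the action are symmetric. We give a short proof of this theorem. It counts only the Floer cylinders that lie in the compact domain, and it needs no Floer homology for contact Hamiltonians, no interpolation of slopes at infinity, and no doubling of the domain.
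\end{abstract}

\section{Introduction}

Call a compactly supported symplectomorphism \emph{exotic} if no compactly supported symplectic isotopy joins it to the identity. By a theorem of Gromov \cite{Gr}, the standard ball $\mathbb{B}^4$ has no such maps. Many other Liouville domains do have them. Seidel's Dehn twists \cite{Se1} are examples, and further ones come from loops of contactomorphisms of the boundary \cite{BG,U,MU,CHK}. Drobnjak and Uljarevi\'c \cite{DU} related the question for $\mathbb{B}^{2n}$ to the following property of circle actions on the sphere.

\begin{defn}
Consider a free contact circle action on the standard $\mathbb{S}^{2n-1}$, and let $P$ be the set where its orbits are positively transverse to the contact distribution. The action is \emph{topologically symmetric} if, for some $m\in\Z$, the reduced homology groups $\tilde H_k(P;\Z_2)$ and $\tilde H_{m-k}(P;\Z_2)$ have the same dimension for every $k$.
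\end{defn}

\begin{theorem}[\cite{DU}]\label{thm:ball}
Either $\mathbb{B}^{2n}$ has an exotic symplectomorphism, or all free contact circle actions on $\mathbb{S}^{2n-1}$ are topologically symmetric (or both).
\end{theorem}

This is a special case of the main theorem of \cite{DU}. That theorem concerns any Liouville domain $W$ and any free contact circle action on $\Sigma=\partial W$. Let $h$ be the contact Hamiltonian of the action and $\Sigma^+=\{h>0\}$. If the Betti numbers of $(W,\Sigma^+)$ are not symmetric, then the action gives rise to an exotic symplectomorphism of $W$. The purpose of this paper is to give a simpler proof. We prove the full statement, including its version for $c_1(W)\neq0$, as Theorem~\ref{thm:main}.

We keep the outline of \cite{DU}. If the mapping class is trivial, the action extends to a Hamiltonian loop. As in \cite{Se2,Ri,U}, this loop identifies the Floer homology of slope $\eps h$ with that of slope $(\eps-1)h$. It remains to move the second slope to $-\eps h$, and to compute the groups of slope $\pm\eps h$.

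These two tasks are the technical part of \cite{DU}. The continuation maps used there \cite{MU} require monotone homotopies, whereas $h$ may change sign. The slope is therefore changed by a slow interpolation along the cylindrical end, a method generalised in \cite{UZ}. The computation takes seven steps, in which an enlarged domain is doubled and truncated, trajectories between its halves are excluded by an estimate, and the double is cut open again. Drobnjak's recent extension of the theorem to strong fillings \cite{Dr}, which we do not treat, relies on \cite{UZ} and on the same computation. We replace both arguments by the following observations, in which $r$ is a radial coordinate invariant under the action.
\begin{enumerate}
\item If the slope is $ch$ with $c\notin\Z$, a Floer cylinder contained in $W$ cannot touch $\partial W$. So $W$ is an isolating neighbourhood, and continuation in an isolating neighbourhood needs no monotonicity.
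\item On the cylindrical end, the gradient flow of $H=rh$ satisfies $\dot r=H$. So every trajectory either converges or is trapped by $\Sigma^+\times(1,\infty)$, and the usual proof of the Morse homology theorem gives $H_\ast(W,\Sigma^+)$ directly.
\end{enumerate}

The tools are classical. Floer homology in an isolating neighbourhood is due to Floer \cite{F1}, following Conley, and Oh \cite{Oh} obtains isolation from a maximum principle in a Lagrangian setting. The second observation can be read as the computation of a Conley index \cite{F2,RV}, although we use no Conley theory. The equality of the Floer and Morse complexes of a small Hamiltonian \cite{F1,SZ} is quoted in \cite{DU,Dr}. We include a direct proof in our setting, so the only Floer theory taken for granted is compactness, transversality, gluing and the Conley--Zehnder index.

Section~\ref{sec:prel} sets up Floer homology in $W$. Section~\ref{sec:sym} defines topological symmetry in general and proves the first observation. Section~\ref{sec:main} proves the theorems, using one proposition whose proof occupies Section~\ref{sec:morse}.

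\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

Throughout, $(W,\lambda)$ is a connected Liouville domain of dimension $2n$, with $\omega=d\lambda$, $\Sigma=\partial W$ and $\alpha=\lambda|_\Sigma$. Its completion $\hW$ contains $\Sigma\times(0,\infty)$, where $\lambda=r\alpha$ and $\Sigma=\{r=1\}$. Let $N\geqslant0$ generate the group $c_1(\pi_2W)\subset\Z$. If $c_1(W)=0$, then $N=0$ and $\Z_{2N}$ means $\Z$.

Homology has coefficients in $\Z_2$, and $\mathbb{S}^1=\R/\Z$. The vector field $X_H$ is defined by $\omega(X_H,\cdot)=dH$, and $\phi^H_t$ is its flow. Almost complex structures $J$ are compatible with $\omega$. They define metrics $\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$, for which $\nabla H=JX_H$.

\subsection{The Biran--Giroux map}\label{sec:theta}

Let $\varphi_t$ be a loop of contactomorphisms of $\Sigma$ based at the identity, with vector field $Y_t$ and contact Hamiltonian $h_t=-\alpha(Y_t)$. It lifts to a loop of $\lambda$-preserving diffeomorphisms of $\Sigma\times(0,\infty)$, generated by the Hamiltonian $rh_t$. We write $\varphi_t$ and $Y_t$ for the lifts as well. Let $F_t$ be a Hamiltonian on $\hW$ equal to $rh_t$ for $r\geqslant\delta$. If $\delta>0$ is small, then $\phi_1^F$ is supported in the interior of $W$. The homomorphism of Biran and Giroux \cite{BG,U} is
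\[\Theta:\pi_1\op{Cont}\Sigma\to\pi_0\op{Symp}_cW,\qquad[\varphi]\mapsto[\phi^F_1].\]

\subsection{Floer theory}

A \emph{pair} $(H,J)$ consists of a Hamiltonian and an almost complex structure on $\hW$, both depending on $t\in\mathbb{S}^1$. When we say so, they may also depend on $s\in\R$. A \emph{cylinder} is a solution $u:\R\times\mathbb{S}^1\to W$ of
\begin{equation}\label{eq:floer}
\partial_su+J(\partial_tu-X_H)=0.
\end{equation}
We stress that its image lies in the compact domain $W$. The 1-periodic orbits in $W$ count as cylinders independent of $s$. Every cylinder satisfies
\begin{equation}\label{eq:energy}
|\partial_su|^2=\omega(\partial_su,\partial_tu)+dH(\partial_su).
\end{equation}
A pair is \emph{regular} if its 1-periodic orbits in $W$ are non-degenerate, and the linearisation of \eqref{eq:floer} is onto along every cylinder that joins two of them.

We use three standard facts about solutions confined to a compact subset of an exact symplectic manifold \cite{F1,SZ,FHS,AD}. They are usually stated for closed manifolds, where closedness serves only to confine the solutions. Exactness rules out bubbling.
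\begin{enumerate}
\item[(a)] If the data converge in $C^\infty$, a sequence of solutions whose energies are uniformly bounded on each compact subset of $\R\times\mathbb{S}^1$ has a $C^\infty_{\rm loc}$-convergent subsequence.
\item[(b)] Regular pairs are dense. Homotopies between regular pairs, and homotopies of such homotopies, become regular after a small perturbation.
\item[(c)] For regular data, the zero-dimensional moduli spaces are finite, and the ends of the one-dimensional ones correspond by gluing to once-broken solutions.
\end{enumerate}

\begin{defn}
A pair, possibly $s$-dependent, is \emph{isolating} if none of its cylinders meets $\partial W$.
\end{defn}

\begin{lem}\label{lem:open}
If $(H,J)$ is an isolating pair, then so is every $s$-dependent pair that is sufficiently $C^\infty$-close to it near $W$, uniformly in $s$.
\end{lem}
\begin{proof}
Otherwise, after translations in $s$, there are cylinders $u_j$, for pairs converging to $(H,J)$, such that $u_j(\{0\}\times\mathbb{S}^1)$ meets $\partial W$. Multiply \eqref{eq:energy} by $\chi(s)^2$, where $\chi$ has compact support, and integrate by parts using $\omega=d\lambda$. Since $W$ is compact and $|\partial_tu_j|\leqslant|\partial_su_j|+\op{const}$, we get
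\[\int\chi^2|\partial_su_j|^2\leqslant C\int\big(\chi^2+|\chi\chi'|\big)\big(|\partial_su_j|+1\big)\]
with $C$ independent of $j$. By the Cauchy--Schwarz inequality, the left side is bounded. By (a), a subsequence converges to a cylinder of $(H,J)$ that meets $\partial W$, a contradiction.
\end{proof}

For a regular isolating pair, let $CF_\ast(H,J)$ be generated over $\Z_2$ by the contractible 1-periodic orbits in $W$. The differential counts the rigid cylinders modulo translation, with input at $s=-\infty$. The Conley--Zehnder index gives a $\Z_{2N}$-grading. We normalise it so that a critical point $x$ of a $C^2$-small Morse function $H$ has degree
\[|x|:=2n-\op{ind}_H(x).\]

\begin{prop}[cf.\ \cite{F1}]\label{prop:cont}
Every isolating pair has a graded homology $HF_\ast(H,J)$, defined up to isomorphism. It is the homology of $CF_\ast(H,J)$ if the pair is regular, and it is constant along paths of isolating pairs.
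\end{prop}
\begin{proof}
For isolating data, the cylinders and their asymptotic orbits lie in the interior of $W$. Hence solutions close to cylinders, or glued from cylinders, lie in $W$ again. So do limits of cylinders. Thus (c) holds for the moduli spaces of cylinders, and in particular $\partial^2=0$.

Take two regular pairs very close to an isolating pair $(H,J)$. Homotopies between them in both directions, their concatenations, and deformations of these to the constant homotopies can all be chosen uniformly $C^\infty$-close to $(H,J)$. They are isolating by Lemma~\ref{lem:open}. The usual counts therefore give continuation maps between the two complexes that are inverse up to chain homotopy. Define $HF_\ast(H,J)$ as the common homology of all regular pairs close enough to $(H,J)$. It is locally constant by construction.
\end{proof}

\section{Contact circle actions and topological symmetry}\label{sec:sym}

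From now on, $\varphi_t$ is a free contact circle action on $\Sigma$, with vector field $Y$ and contact Hamiltonian $h$.

\begin{defn}[\cite{DU}]\label{def:sym}
The \emph{positive region} of $\varphi$ is $\Sigma^+=\{h>0\}$. For $k\in\Z_{2N}$, put
\[b_k:=\sum_{l\equiv k\ (\op{mod}2N)}\dim H_l(W,\Sigma^+).\]
The action is \emph{topologically symmetric with respect to $W$} if there is $m\in\Z_{2N}$ such that $b_k=b_{m-k}$ for all $k$.
\end{defn}

If $c_1(W)=0$, then $b_k$ is simply $\dim H_k(W,\Sigma^+)$. Denote $E:=\Sigma\times[\frac12,\infty)$.

\begin{lem}\label{lem:average}
By changing the domain $W$ inside $\hW$, one can arrange that $r$ is invariant under $\varphi$ and that $E$ misses a given compact subset of $\hW$. This changes neither $(\hW,\lambda)$, nor the lifted action, nor the numbers $b_k$.
\end{lem}
\begin{proof}
The average $\bar r=\int_0^1r\circ\varphi_t\,dt$ is invariant, and it equals $r$ times a positive function on $\Sigma$. For large $R$, take the domain bounded by $\{\bar r=R\}$, whose radial coordinate is $\bar r/R$. Radial scaling identifies the old pair $(W,\Sigma^+)$ with the new one.
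\end{proof}

Suppose that $r$ is invariant. Then $\varphi$ preserves $\alpha$, and
\begin{equation}\label{eq:Y}
dr(Y)=0,\qquad\lambda(Y)=-rh,\qquad X_{rh}=Y.
\end{equation}
Choose an invariant $d\alpha$-compatible complex structure on $\ker\alpha$, and extend it by sending $r\partial_r$ to the Reeb field. This gives an invariant almost complex structure $J_E$ on $E$ with $dr\circ J_E=-\lambda$. We say that a pair $(H,J)$ has \emph{slope} $c\in\R$ if $X_H=cY$ and $J=J_E$ on $E$.

\begin{lem}\label{lem:slope}
A pair of slope $c\notin\Z$ is isolating. Up to isomorphism, its Floer homology depends only on the component of $\R\setminus\Z$ that contains $c$.
\end{lem}
\begin{proof}
We use the familiar maximum principle. Let $u$ be a cylinder, and put $\rho=r\circ u$ on the set where $u$ is in the interior of $E$. By \eqref{eq:floer} and \eqref{eq:Y},
\[\partial_s\rho=\lambda(\partial_tu)+c\,(rh)\circ u,\qquad\partial_t\rho=-\lambda(\partial_su).\]
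Together with \eqref{eq:energy}, this gives
\[\Delta\rho=\omega(\partial_su,\partial_tu)+dH(\partial_su)=|\partial_su|^2.\]
Suppose that $u$ meets $\partial W$. Since $\rho\leqslant1$, the strong maximum principle shows that the closed set $u^{-1}(\partial W)$ is also open. Hence $\rho\equiv1$ and $\partial_su\equiv0$, so $u$ is a 1-periodic orbit of $cY$. This is impossible, because the action is free and $c\notin\Z$.

Now take two pairs with slopes in the same component of $\R\setminus\Z$. Interpolate linearly between the Hamiltonians, and join the almost complex structures by a path that is constant on $E$. All the slopes along the way are non-integral, so Proposition~\ref{prop:cont} applies.
\end{proof}

\section{Asymmetric actions and mapping classes}\label{sec:main}

We first turn a trivial mapping class into a Hamiltonian loop. The correction below is Moser's argument; compare \cite[Lemma~3.3]{U} and \cite{CHK}.

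\begin{lem}\label{lem:loop}
If $\Theta([\varphi])$ is trivial, then there is a loop $g_t$ of Hamiltonian diffeomorphisms of $\hW$, based at the identity, that agrees with $\varphi_t$ outside a compact set.
\end{lem}
\begin{proof}
Take an autonomous $F$ as in Section~\ref{sec:theta}. Let $\psi_t$ be a compactly supported symplectic isotopy from the identity to $\phi^F_1$, constant near $t=0$ and $t=1$. Then $f_t=\phi^F_t\circ\psi_t^{-1}$ is a smooth loop of symplectomorphisms that agrees with $\varphi_t$ outside a compact set. The forms $\theta_t=f_t^\ast\lambda-\lambda$ are closed and compactly supported, and $\theta_0=0$.

For each fixed $t$, let $\chi_t^\tau$ be the flow, in the time $\tau$, of the symplectic vector field $Z_t$ with $\omega(Z_t,\cdot)=-\theta_t$. By Cartan's formula, the $\tau$-derivative of $(\chi^\tau_t)^\ast(\lambda+\tau\theta_t)$ is exact. So for the loop $g_t=f_t\circ\chi^1_t$, all the forms $g_t^\ast\lambda-\lambda$ are exact. Differentiating in $t$ shows that $g_t$ is Hamiltonian.
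\end{proof}

The following computation is proved in Section~\ref{sec:morse}.

\begin{prop}\label{prop:compute}
Suppose that $r$ is invariant. There is a $t$-independent pair $(H,J)$ of slope $1$ such that, for all small $\eps>0$, the pairs $(\pm\eps H,J)$ are regular, their 1-periodic orbits in $W$ are constant, and
\[\dim HF_k(\eps H,J)=b_k,\qquad\dim HF_k(-\eps H,J)=b_{2n-k}.\]
\end{prop}

\begin{theorem}[{\cite[Theorem~4.3 and Remark~4.5]{DU}}]\label{thm:main}
Let $\varphi$ be a free contact circle action on the boundary of a Liouville domain $W$. If $\varphi$ is not topologically symmetric with respect to $W$, then $\Theta([\varphi])$ is non-trivial in $\pi_0\op{Symp}_cW$.
\end{theorem}
\begin{proof}
Suppose that $\Theta([\varphi])$ is trivial. Let $g_t$ be the loop from Lemma~\ref{lem:loop}, and let $G_t$ generate it. By Lemma~\ref{lem:average}, we may assume that $r$ is invariant and that $g_t=\varphi_t$ on $E$. In particular, $g_t$ preserves $W$.

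Take $(H,J)$ and $\eps\in(0,1)$ from Proposition~\ref{prop:compute}. The substitution $u\mapsto g_t^{-1}(u)$ is a bijection from the cylinders of $(\eps H,J)$ to those of
\[H'_t=(\eps H-G_t)\circ g_t,\qquad J'_t=g_t^\ast J,\]
and it preserves regularity. The pair $(H',J')$ has slope $\eps-1$. Both $\eps-1$ and $-\eps$ lie in $(-1,0)$, so Lemma~\ref{lem:slope} gives
\begin{equation}\label{eq:main}
\dim HF_k(H',J')=\dim HF_k(-\eps H,J)=b_{2n-k}.
\end{equation}

The 1-periodic orbits of $H'$ in $W$ are the loops $\gamma_x(t)=g_t^{-1}(x)$, where $x$ is a critical point of $H$. Since $W$ is connected, the loops $\gamma_p$, $p\in W$, are all freely homotopic. If they are not contractible, then $CF_\ast(H',J')=0$. By \eqref{eq:main}, all $b_k$ then vanish, and $\varphi$ is topologically symmetric.

If they are contractible, then $x\mapsto\gamma_x$ is an isomorphism of complexes from $CF(\eps H,J)$ to $CF(H',J')$. Up to a fixed sign, it changes the degree of $x$ by twice the Maslov index of the loop $t\mapsto dg_t^{-1}(x)$, read in a trivialisation over a disc bounding $\gamma_x$. This index is defined modulo $N$ for every point of $W$, and it is locally constant. So all degrees change by the same $d\in\Z_{2N}$, and
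\[b_k=\dim HF_k(\eps H,J)=\dim HF_{k+d}(H',J')=b_{2n-d-k}.\]
Again $\varphi$ is topologically symmetric.
\end{proof}

Since $\Theta$ is a homomorphism, we also recover the following.

\begin{cor}[\cite{DU}]
Under the hypotheses of Theorem~\ref{thm:main}, the loop $\varphi$ is not contractible in $\op{Cont}\Sigma$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Suppose that $\mathbb{B}^{2n}$ has no exotic symplectomorphism, and let $\varphi_t$ be a free contact circle action on its boundary. The reversed action $\varphi_{-t}$ has positive region $P$. By Theorem~\ref{thm:main}, the Betti numbers of $(\mathbb{B}^{2n},P)$ are symmetric. Finally, $H_{k+1}(\mathbb{B}^{2n},P)\cong\tilde H_k(P)$, with the usual convention $\tilde H_{-1}(\emptyset)=\Z_2$.
\end{proof}

\section{Morse theory}\label{sec:morse}

\begin{proof}[Proof of Proposition~\ref{prop:compute}]
Steps 1 and 2 compute a Morse homology. Steps 3 and 4 identify the Morse complex with the Floer complex.

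\medskip
\textbf{Step 1} (The gradient flow). The function $rh$ has no critical points, because $Y$ has no zeros. Extend $rh|_E$ to a Morse function $H$ on $\hW$, and extend $J_E$ to an almost complex structure $J$. Every flow line of $\nabla H$ between critical points passes through $\hW\setminus E$. So, for a generic extension $J$, the gradient flow is Morse--Smale \cite[\S8]{SZ}. On $E$ we have
\[dr(\nabla H)=dr(JY)=-\lambda(Y)=H.\]
Since $H=rh$ grows at most linearly in $r$, the flow $\Phi_s$ of $\nabla H$ is complete. Put
\[Q:=\Sigma^+\times(1,\infty)=\{r>1,\ H>0\}.\]
On $Q$, both $r$ and $H$ increase along the flow. On $\{r>1\}\setminus Q$, the function $r$ does not increase. Hence each forward trajectory does exactly one of two things:
\begin{itemize}
\item it enters $Q$ and stays there;
\item it never rises above the larger of $1$ and its initial level $r$, and it converges to a critical point.
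\end{itemize}
In particular, all flow lines between critical points lie in $W$.

\medskip
\textbf{Step 2} (The Morse homology). Let $C_\ast(H)$ be generated by the critical points, graded by the integer $|x|$, which is the dimension of the unstable manifold of $x$. Its differential counts flow lines of $\nabla H$. We show by the standard cellular argument that it computes $H_\ast(W,\Sigma^+)$.

The stable manifold $S_x\subset\hW$ of $x$ is an embedded copy of $\R^{2n-|x|}$. By Step~1, the forward trajectories of a convergent sequence in $S_x$ stay in a compact set. So a subsequence of them converges to a broken trajectory ending at $x$. By the Morse--Smale condition, $\overline{S_x}\setminus S_x$ is therefore covered by the $S_y$ with $|y|>|x|$. Thus the sets
\[U_k:=\hW\setminus\bigcup_{|x|>k}S_x,\qquad-1\leqslant k\leqslant2n,\]
are open, and $U_k\setminus U_{k-1}$ is the disjoint union of the $S_x$ with $|x|=k$. Each of these is a closed contractible submanifold of $U_k$ of codimension $k$.

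By the Thom isomorphism, $H_\ast(U_k,U_{k-1})$ is concentrated in degree $k$, and intersection numbers with the $S_x$ identify it with $C_k(H)$. The generator $x$ is represented by a small unstable disc of $x$. The boundary sphere of this disc meets $S_y$, for $|y|=k-1$, once for each flow line from $x$ to $y$. So $C_\ast(H)$ is the cellular complex of the filtration, and it computes $H_\ast(\hW,U_{-1})$.

By Step~1, $U_{-1}$ is the increasing union of the open sets $\Phi_s^{-1}(Q)$, $s\geqslant0$. The inclusion of $Q$ into each of them is a homotopy equivalence, with homotopy inverse $\Phi_s$. Hence
\[H_\ast\big(C(H)\big)\cong H_\ast(\hW,U_{-1})\cong H_\ast(\hW,Q)\cong H_\ast(W,\Sigma^+).\]
The complex $C_\ast(-H)$ has the same generators and the reversed flow lines, so it is the transpose of $C_{2n-\ast}(H)$. Its $k$-th homology thus has the dimension of $H_{2n-k}(W,\Sigma^+)$.

It remains to show that $(\pm\eps H,J)$ is regular, has only constant orbits in $W$, and has the Floer complex $C_\ast(\pm H)$, with degrees reduced modulo $2N$. The two signs are treated alike, and we take the plus sign.

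\medskip
\textbf{Step 3} (Cylinders are flow lines). Embed $W$ in a Euclidean space, and write the 1-form $\langle X_H,\cdot\rangle$ as $\sum\beta_i\,dx_i$ with Lipschitz coefficients. For every loop $\gamma$ in $W$ we have $\int\dot\gamma_i\,dt=0$, which gives the isoperimetric inequality
\[\left|\int_0^1\langle X_H,\dot\gamma\rangle\,dt\right|=\left|\sum_i\int_0^1\big(\beta_i(\gamma(t))-\beta_i(\gamma(0))\big)\dot\gamma_i(t)\,dt\right|\leqslant C\int_0^1|\dot\gamma|^2dt.\]
Here $C$ does not depend on $\gamma$. For a cylinder $u$ of $(\eps H,J)$, put $a(s)=\int_0^1\lambda(\partial_tu)\,dt$. Then
\[a'(s)=\int_0^1\omega(\partial_su,\partial_tu)\,dt=\int_0^1\langle\partial_tu-\eps X_H,\partial_tu\rangle\,dt\geqslant(1-C\eps)\int_0^1|\partial_tu|^2dt.\]
Let $\eps<1/C$. If $u$ is a 1-periodic orbit, then $a'=0$, so $u$ is constant. Thus the 1-periodic orbits in $W$ are the critical points of $H$. For small $\eps$, they are non-degenerate and have degree $|x|$. If $u$ joins two of them, then $a(\pm\infty)=0$, and again $\partial_tu\equiv0$. So the cylinders joining periodic orbits are exactly the flow lines of $\eps\nabla H$ between critical points.

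\medskip
\textbf{Step 4} (Regularity). This step follows \cite{SZ}. Fix a Hermitian connection on $TW$. Along a flow line $u$, in a parallel unitary frame, the linearised operator is
\[D=\partial_s+i\partial_t+\eps A(s):W^{1,2}(\R\times\mathbb{S}^1,\mathbb{C}^n)\to L^2(\R\times\mathbb{S}^1,\mathbb{C}^n).\]
The real-linear map $A(s)$ is the value at $u(s)$ of a fixed tensor on $W$. Hence $|A|\leqslant C'$, with $C'$ independent of $u$ and $\eps$.

The operator $D$ respects the splitting into functions independent of $t$ and functions with mean zero in $t$. On the first summand it is the linearised gradient flow equation, which is onto by the Morse--Smale condition. On the second, the Fourier transform shows that $\partial_s+i\partial_t$ is invertible, and that its inverse has norm at most $1/2\pi$ as an operator on $L^2$. So $D$ is invertible there when $\eps C'<2\pi$. Thus $(\eps H,J)$ is regular, and its Floer complex is $C_\ast(H)$.
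\end{proof}

\end{document}
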